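\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\QB}{Q_\textrm{B}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ke}{K_{\veps}}
\newcommand{\KBc}{K\!Bc}
\newcommand{\Ngh}{N_\textrm{gh}}
\newcommand{\EOMe}{\textrm{EOM}_\veps}
\newcommand{\wgt}{\mathop{\rm wt}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\VEV}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{titlepage}

\title{\Large\bf
Hermitian BV States and the Physical Spectrum around
$\KBc$ Multi-brane Solutions in Cubic String Field Theory}
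\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
We determine the physical fluctuations around the $\Ke$-regularized
multi-brane solutions of cubic open string field theory built from the
$\KBc$ algebra, for every brane number $n\ge2$ and every mass level.
We work with the states made of $K$, $B$, $c$ and one matter vertex
operator which obey a power counting condition at $K=0$. On this space
the Batalin-Vilkovisky form has a finite and BRST-invariant limit, and
the equation of motion holds against the product of any two states.
No analytic continuation in the momentum is needed. We construct
hermitian states for all the open string excitations and show that
their kinetic terms have the correct sign. We then solve the
linearized equation of motion in the whole space, and find exactly one
copy of the open string spectrum for every $n$. In particular, the
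2-brane solution carries one tachyon in this space, and not four.
States with further $b$-ghost or matter insertions, or with other
dependence on the regulator, are not covered.
\end{abstract}

\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

The analytic tachyon vacuum \cite{Schnabl,ES09} of cubic string field
theory (CSFT) \cite{Witten} belongs to a class of formally pure-gauge
configurations written in the $\KBc$ algebra \cite{Okawa}. This class
also contains configurations with the energy density of $n$
D25-branes. The case $n=2$ was obtained in \cite{MS1,HKwn,MS2}, and a
general $n$ in \cite{H19a,H19b}. These multi-brane solutions are
singular at $K=0$, and are defined by the replacement
$K\to\Ke=K+\veps$. The replacement violates the equation of motion
(EOM), and the violation against Fock states survives the limit
$\veps\to0$ \cite{MS2,H19a}. Two questions therefore arise. Is there a
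space of fluctuations on which the EOM does hold \cite{H19a,H19b}? If
so, does it contain the $n^2$ copies of the open string spectrum
expected on $n$ branes?

The spectrum is understood for some other solutions. It is empty on
the tachyon vacuum \cite{EllSch}. The $n^2$ copies are present on the
multi-brane solutions of Erler and Maccaferri
\cite{EM14,KMTT,EM19}, which use operators outside the $\KBc$ algebra.
For the $\KBc$ multi-brane solutions, the closest earlier work is the
Batalin-Vilkovisky (BV) analysis of Hata \cite{H15}. It examined six
trial states on the 2-brane and found one physical tachyon among them,
after discarding divergent terms by analytic continuation in $k^2$.
The six states are not hermitian. Their hermitian combinations were
found to violate the EOM, and the expected four-fold degeneracy, the
other mass levels and the case $n\ge3$ were left open. A possible
mechanism for the degeneracy was later suggested in Appendix C of
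\cite{HataTakeda}. On the negative side, no $\KBc$ solution obeying the
regularity conditions of \cite{MNT} has a multi-brane boundary state,
but those conditions exclude the singular solutions.

In this paper, we replace the trial states by an infinite dimensional
space $\calF_k$ for each momentum $k_\mu\ne0$. Its elements are built
from $K$, $B$, $c$ and one arbitrary matter operator. They may have
poles at $K=0$, subject to a power counting condition which makes the
Schwinger integrals converge. Let $\Phi_\veps$ denote a regularized
fluctuation. The BV form is
\begin{equation}
\omega(\Phi,\Phi')=\lim_{\veps\to0}\int\!\Phi_\veps*\Phi'_\veps ,
\end{equation}
and we define the space of physical states, as in the old covariant
quantization, by
\begin{equation}
\calH_\textrm{phys}(k)=
\frac{\{\mbox{BRST-closed states of $\calF_k$ with $\Ngh=1$}\}}
{\{\mbox{those $\omega$-orthogonal to all the closed states of
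$\calF_{-k}$}\}}\,.
\label{eq:Hphys}
\end{equation}
Our results hold for every $n\ge2$, both for the solutions of
\cite{MS1,HKwn,MS2} and for those of \cite{H19a,H19b}:
\begin{enumerate}
\item
The BV form is finite and BRST-invariant on $\calF_{-k}\times\calF_k$,
and the EOM holds against the product of any two states. All the
limits are ordinary ones.

\item
Each matter primary gives a hermitian pair of a field and an
anti-field. The pair passes the EOM tests for all $k^2$. Its kinetic
term has the correct sign and mass, and the on-shell cubic couplings
are those of the open string.

\item
$\calH_\textrm{phys}(k)$ is isomorphic to the space of physical states
on a {\em single} D25-brane. At the tachyon mass shell, the BRST
cohomology of $\calF_k$ with $\Ngh=1$ is one-dimensional even before
the null states are removed.
\end{enumerate}
The second result solves the hermiticity problem of \cite{H15} and
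extends the tachyon found there to all levels and all $n$. The third
one answers the question of degeneracy within $\calF_k$, and the answer
is negative. It says nothing about states outside $\calF_k$, to which
we return in Sec.\ \ref{sec:summary}.

Two of our tools are borrowed. Writing a fluctuation between an
intertwining field and its conjugate follows \cite{EM14}. The
expansion around $K=0$, and the contraction of its terms by the
derivation $\mathcal{B}^-$, were used in \cite{ErlerId} for the $\KBc$
solutions without poles, and recently in \cite{Gahramanov} for the
cohomology of the residual solutions. Here we apply them in the
presence of poles and matter operators, and combine them with
estimates of the regularized correlators.

We introduce the solutions in Sec.\ \ref{sec:sol}, and the space
$\calF_k$ with its BV form in Sec.\ \ref{sec:BV}. The hermitian states
are constructed in Sec.\ \ref{sec:herm}, and the physical states are
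counted in Sec.\ \ref{sec:count}. Sec.\ \ref{sec:summary} discusses
what remains open. The correlators and two longer derivations are
given in the Appendices.

\section{Multi-brane solutions and their fluctuations}
\label{sec:sol}

\subsection{Words and their degree}
\label{sec:words}

Our conventions are those of \cite{H15} and are listed in Appendix
\ref{app:KBc}. We write $\p\calO=[K,\calO]$ for a local operator
$\calO$. The conjugation $\ddagger$ reverses the order of factors and
leaves $K$, $B$ and $c$ fixed.

We call a function $f(K_0,\dots,K_m)$ {\em regular} if it is
holomorphic and polynomially bounded in $\mathop{\rm Re}K_j>-\kappa$
for some $\kappa>0$. A {\em word} is a string field
\begin{equation}
w=K_0^{p_0}\cdots K_m^{p_m}\,f(K_0,\dots,K_m)\;\xi_1\xi_2\cdots\xi_m ,
\label{eq:word}
\end{equation}
with integers $p_j$ and a regular $f$. As in \cite{H19a}, $K_j$ means
the field $K$ placed between $\xi_j$ and $\xi_{j+1}$, with $K_0$ and
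$K_m$ at the two ends. Each letter $\xi_j$ is $B$ or $c$, except that
one letter may be a local operator $\calO$. This $\calO$ is a product
of ghosts $\p^jc$ ($j\ge0$) and a matter Fock operator $V$ of momentum
$k_\mu$ and definite weight. The degree of the word is
\begin{equation}
\deg w=\sum_jp_j+\#B-\#c+\wgt\calO ,
\end{equation}
where $\wgt\calO$ is the total conformal weight of $\calO$. The symbol
$O(K^d)$ stands for a finite sum of words of degree at least $d$.

A word {\em has a pole} if some $p_j$ is negative, and is a
{\em monomial} if $f$ is constant. It {\em begins with $c$} if
$\xi_1=c$ and it does not depend on $K_0$; ending with $c$ is defined
likewise. Note that Taylor's formula for a regular function has a
regular remainder. Hence any word is a finite sum of monomials and of
words of arbitrarily high degree.

A word is a superposition of wedge states with insertions. For
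$k\ne0$, let us fix a basis of the matter operators modulo
derivatives, and write the derivatives as commutators with $K$. After
moving $B$ to the left, a finite sum of words is given by its
coefficients with and without $B$. These are distributions in the
widths $t_L$ and $t_R$ on the two sides of $V$ and in the positions of
the ghosts, antisymmetric in the latter. We call such a sum a
{\em state}, and regard two states as equal when these distributions
agree. This includes the $\KBc$ relations and the anticommutativity of
all the $\p^jc$. A state is {\em thick} if it is supported in
$t_L,t_R\ge t_0$ for some $t_0>0$. Thickness excludes identity-based
states and collisions of matter operators.

\subsection{The solutions}

Let us put $N=n-1\ge1$, $x=K/(1+K)$ and $G=x^{-N}$. We consider
\begin{equation}
\Psi=\Sigma\,\QB\Sigma^{-1},
\qquad
\Sigma=Bc+\sigma ,
\qquad
\Sigma^\ddagger W\Sigma=Z ,
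\label{eq:Psi}
\end{equation}
where $W(K)$ and $Z(K)$ are real functions and
\begin{equation}
\sigma=O(K^N),\qquad W=O(K^{-N}),\qquad Z^{\pm1}=1+O(K^N).
\label{eq:orders}
\end{equation}
Both known families of solutions have this form.

\medskip\noindent
\underline{Family (I)}

We take
\begin{equation}
W=G-1,\qquad \sigma=\frac1W,\qquad Z=1+\frac1W .
\end{equation}
Then $U=\Sigma W=1-Bc(1-G)$, and $\Psi$ is the solution of
\cite{MS1,HKwn,MS2}:
\begin{equation}
\Psi=c\,\frac{K}{G}\,Bc\,(1-G).
\label{eq:PsiI}
\end{equation}
Eq.\ \eqref{eq:orders} holds since the zeros of $W$ lie on
$\mathop{\rm Re}K=-1/2$.

\medskip\noindent
\underline{Family (II)}

For $N\ge2$, we take $W=G$, $Z=1$ and
\begin{equation}
\sigma=x^N+(F-1)Bc,\qquad
F=\prod_{j=0}^N\left(1-x_L^{\,j}\,x_R^{\,N-j}\right)^{\alpha_j},
\end{equation}
where $x_L$ and $x_R$ stand to the left and to the right of $Bc$, and
the real numbers $\alpha_j=\alpha_{N-j}$ add up to one. Then
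$G^{1/2}\Sigma$ is the unitary field of \cite{H19a,H19b}, and the
solution given there is $G^{1/2}\Psi G^{-1/2}$. This conjugation
changes none of our integrals. The function $F$ is regular because
$1-|x|^2=(1+2\mathop{\rm Re}K)/|1+K|^2$, and its Taylor expansion gives
$F-1=O(K^N)$. The particular $\alpha_j$ that yield the correct energy
will not matter.

\medskip
Two consequences of \eqref{eq:Psi} and \eqref{eq:orders} will be used
repeatedly:
\begin{equation}
\Sigma c=\sigma c,\qquad
\Sigma^{-1}=Z^{-1}\Sigma^\ddagger W=cBW+O(K^0).
\label{eq:Sigmainv}
\end{equation}
In $\Psi=-(cKBc+\QB\sigma)\Sigma^{-1}$, the only term which could have
a negative degree is $cKBc\cdot cBW$, and this vanishes. Therefore,
\begin{equation}
\Psi=O(K^0).
\label{eq:degPsi}
\end{equation}

\subsection{$\Ke$-regularization and the fluctuation}

Let $X_\veps$ denote $X$ with $K$ replaced by $\Ke$, and let $T$ be the
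odd derivation which sends $B$ to $1$ and annihilates $K$, $c$ and
$\calO$ \cite{H19a}. It lowers the degree by one. From
$\QB B=\Ke-\veps$, we have $\QB X_\veps=(\QB X-\veps TX)_\veps$. The
BRST operator $\calQ$ around $\Psi_\veps$ and the violation of the EOM
are thus
\begin{equation}
\calQ X_\veps=\left(Q_\Psi X-\veps\,TX\right)_\veps,
\qquad
\EOMe\equiv\QB\Psi_\veps+\Psi_\veps^2=-\veps\,(T\Psi)_\veps ,
\label{eq:calQ}
\end{equation}
where $Q_\Psi X=\QB X+\Psi X-(-1)^XX\Psi$. Since
$\int\!\QB X_\veps=0$, we also have
\begin{equation}
\int\!(\QB X)_\veps=\veps\int\!(TX)_\veps .
\label{eq:stokes}
\end{equation}

We parametrize a fluctuation by a state $\phi$ as
\begin{equation}
\Phi[\phi]=\Sigma\,\phi\,\Sigma^\ddagger W=\Sigma\,\phi Z\,\Sigma^{-1} .
\label{eq:Phi}
\end{equation}
Nothing is lost in doing so, since $\Sigma$ is invertible when poles
are allowed. Eq.\ \eqref{eq:Psi} implies that
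\begin{equation}
Q_\Psi\Phi[\phi]=\Phi[\QB\phi],\qquad
\Phi[\phi]\,\Phi[\psi]=\Phi[\phi Z\psi] .
\label{eq:PhiQ}
\end{equation}
The solution is hermitian in the sense $\Psi^\ddagger=W\Psi W^{-1}$,
and the fluctuation must obey the same condition. We find
\begin{equation}
\Phi[\phi]^\ddagger=W\,\Phi[\phi^\ddagger]\,W^{-1},
\label{eq:herm}
\end{equation}
so that the condition is simply $\phi^\ddagger=\phi$.

\section{BV structure on the space of fluctuations}
\label{sec:BV}

\subsection{Power counting}
\label{sec:PC}

Every integral that we need with two local operators is a sum of terms
\begin{equation}
I(\veps)=\veps^e\int\!\left(\calO\,\calX_1\,\calO'\,\calX_2\right)_\veps,
\qquad(e=0,1).
\label{eq:I}
\end{equation}
The {\em gaps} $\calX_1$ and $\calX_2$ are words in $K$, $B$ and $c$,
which may share their regular function. Let $d_i$ be the degree of
$\calX_i$, and $d=d_1+d_2+\wgt\calO+\wgt\calO'$. Suppose that an
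integral containing a thick state can be written as a sum of terms
\eqref{eq:I}, each of which satisfies the following:
\begin{itemize}
\item[(a)]
If $\calX_i$ has a pole, then $d_i+e>1$. When the ghost number of
$\calX_i$ is not positive, $d_i+e>0$ suffices.
\item[(b)]
If both gaps have poles, then $d+e>0$.
\end{itemize}
Then {\em the integral has a finite limit as $\veps\to0$, and the terms
with $e=1$ do not contribute to it}. The individual terms need not be
thick. For a single local operator of zero momentum, the same
conclusion holds if $d+e>0$. These statements are proved in Appendix
\ref{app:PC}.

\subsection{The space $\calF_k$}
\label{sec:F}

For a word $w$ containing $\calO$, let $d_L$ and $d_R$ be the degrees
of the parts to the left and to the right of $\calO$. We define
\begin{equation}
\delta_L=
\begin{cases}
d_L+N/2&(\mbox{$w$ begins with $c$})\\
d_L-N/2&(\mbox{otherwise})
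\end{cases},
\label{eq:delta}
\end{equation}
and similarly $\delta_R$. These are the degrees of the two halves of
the fluctuation itself, with the factor $W$ in \eqref{eq:Phi} shared
equally between them. Indeed, by $\Sigma c=\sigma c$, the words of
$\Sigma w\Sigma^\ddagger$ have left and right degrees at least
$\delta_L+N/2$ and $\delta_R+N/2$. Conversely, if a word $X$ has these
left and right degrees, the second of \eqref{eq:Sigmainv} shows that
the words of $\Sigma^{-1}X(\Sigma^\ddagger)^{-1}$ have at least the
values $\delta_L$ and $\delta_R$.

Sharing the conditions (a) and (b) equally between two fluctuations,
we call a word {\em admissible} if
\begin{gather}
\delta_L>\frac12,\qquad\delta_R>\frac12,
\label{eq:adm1}
\\
\delta_L+\wgt\calO+\delta_R>0 .
\label{eq:adm2}
\end{gather}
For $N=1$, we also allow $\delta_L=1/2$ if the word begins with $c$ and
has no pole to the left of $\calO$, and likewise on the right. We call
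such a side {\em borderline}.

The space $\calF_k$ consists of the thick states of momentum $k\ne0$
which are finite sums of admissible words. It is closed under $\QB$,
which preserves the degrees and, by $\QB c=cKc$, a leading or trailing
$c$. The conjugation $\ddagger$ maps $\calF_k$ to $\calF_{-k}$.

\subsection{The BV form and the EOM tests}
\label{sec:omega}

We show that, for $\phi\in\calF_{-k}$ and $\psi\in\calF_k$,
\begin{align}
&\omega(\phi,\psi)\equiv\lim_{\veps\to0}
\int\!\Phi_\veps[\phi]\,\Phi_\veps[\psi]\quad\mbox{is finite},
\label{eq:omega}
\\
&\lim_{\veps\to0}\int\!\Phi_\veps[\phi]\,\calQ\Phi_\veps[\psi]
=\omega(\phi,\QB\psi),
\label{eq:kin}
\\
&\lim_{\veps\to0}\int\!\Phi_\veps[\phi]\,\Phi_\veps[\psi]\,\EOMe=0 .
\label{eq:EOMtest}
\end{align}
The delta function of momentum conservation is omitted throughout.

Each gap in \eqref{eq:omega} has the form $b\,\Sigma^\ddagger W\Sigma\,a$,
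where $b$ is the right part of one word and $a$ the left part of the
other. Its degree is at least $\delta_R(b)+\delta_L(a)$, which exceeds
one unless both sides are borderline. In that case we write the gap as
$bZa$, which has no pole. Hence (a) holds, and (b) follows from
\eqref{eq:adm2}. This proves \eqref{eq:omega}.

By \eqref{eq:calQ} and \eqref{eq:PhiQ}, the two sides of
\eqref{eq:kin} differ by terms with $e=1$ in which $T$ acts in one gap.
The degree of that gap drops by one, so (a) and (b) still hold. If both
of its sides are borderline, we are in family (I), where $T\Sigma=c$.
Then $T(\Sigma a)=\Sigma\,Ta$, and the gap $bZ\,Ta$ again has no pole.
The same is true when $T$ acts on $b\,\Sigma^\ddagger$. This proves
\eqref{eq:kin}.

In \eqref{eq:EOMtest}, one gap contains the extra factor
$-\veps\,T\Psi$, and $T\Psi=O(K^{-1})$ by \eqref{eq:degPsi}. The
counting is therefore the same as before. For $N=1$,
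\eqref{eq:PsiI} gives $T\Psi=c(K/G)c\,W$. This annihilates a borderline
side, since $W\Sigma c=c$ and $c\,\Sigma^\ddagger W=c$. This proves
\eqref{eq:EOMtest}.

Since $\calQ^2=[\EOMe,\,\cdot\,]$, eq.\ \eqref{eq:EOMtest} implies that
$\calQ$ is nilpotent between any two states. Partial integration of
$\calQ$ is exact at finite $\veps$. Combining it with \eqref{eq:kin}
and graded cyclicity, we get the BRST invariance
\begin{equation}
\omega(\QB\phi,\psi)=-(-1)^\phi\,\omega(\phi,\QB\psi).
\label{eq:inv}
\end{equation}

\section{Hermitian BV states at every mass level}
\label{sec:herm}

\subsection{Construction}

For $\alpha>0$ and an integer $M\ge N+1$, we introduce
\begin{equation}
\rho(K)=e^{-\alpha K}\sum_{j=0}^{M-1}\frac{(\alpha K)^j}{j!}
=1+O(K^M).
\label{eq:rho}
\end{equation}
For a matter primary $V$ of weight $h$, we define
\begin{equation}
\Ngh=1:\ \ \phi_V=\rho\,cV\rho,
\qquad
\Ngh=2:\ \ \psi_V=\rho\,cKcV\rho .
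\label{eq:states}
\end{equation}
They are thick, and satisfy
\begin{equation}
\QB\phi_V=(1-h)\,\psi_V,\qquad\QB\psi_V=0 .
\end{equation}
If $V(k)^\ddagger=V(-k)$, both are hermitian, and so are the
corresponding fluctuations by \eqref{eq:herm}.

The operators $\calO=cV$ and $cKcV$ obey $c\,\calO=\calO c=0$, and hence
\begin{equation}
\rho\,\calO\rho=\bigl[cB+(\rho-1)\bigr]\,\calO\,\bigl[Bc+(\rho-1)\bigr].
\label{eq:split}
\end{equation}
The factor $cB$ has $\delta_L=N/2$, which is borderline for $N=1$. The
factor $\rho-1$ has $\delta_L=M-N/2>N/2$. Therefore $\phi_V$ and
$\psi_V$ belong to $\calF_k$ for $h>1-N$, and in particular near the
mass shell $h=1$.

In fact, \eqref{eq:omega}--\eqref{eq:EOMtest} hold among the states
\eqref{eq:states} for {\em all} $h$. Since $T\phi_V=T\psi_V=0$, at most
one gap differs from $\rho Z\rho$, which has no pole. Condition (b) is
then void, and (a) follows from \eqref{eq:split} as before.

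There remains the EOM test against a single state,
$\int\!\Phi_\veps[\phi_V]\,\EOMe$, which is non-trivial only at $k=0$.
There we have $h\ge0$, and \eqref{eq:split} gives
$d+e\ge\delta_L+\delta_R+h-1>0$ unless both sides are borderline. The
latter term vanishes identically, so this test is passed as well.

\subsection{The action of the fluctuation}

Let $\nu(t)$ be the real distribution defined by
$Z\rho^2=\int\!dt\,\nu(t)\,e^{-tK}$. It is supported in $t\ge2\alpha$
and decays exponentially. From \eqref{eq:PhiQ} and the correlators of
Appendix \ref{app:KBc}, two primaries of weight $h$ give
\begin{gather}
\omega(\phi_V,\psi_{V'})=\int\!\phi_VZ\,\psi_{V'}Z=\VEV{V,V'}\Omega(h),
\nn\\
\Omega(h)=\int\!dt_1dt_2\,\nu(t_1)\,\nu(t_2)
\left[\frac{t_1+t_2}{\pi}\sin\frac{\pi t_1}{t_1+t_2}\right]^{2(1-h)} .
\label{eq:Omega}
\end{gather}
The function $\Omega(h)$ is entire and is real for real $h$. On the
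mass shell,
\begin{equation}
\Omega(1)=\left[Z(0)\rho(0)^2\right]^2=1 .
\label{eq:Omega1}
\end{equation}
Let $V_I$ be orthonormal primaries of weights $h_I$, and expand the
fluctuation in $\Phi_\veps[\phi_{V_I}]$ and $\Phi_\veps[\psi_{V_I}]$,
with the fields $\chi^I$ and the anti-fields $\chi^I_\star$ as
coefficients. By \eqref{eq:kin}, the kinetic term
$\frac12\int\!\Phi*\calQ\Phi$ tends to
\begin{equation}
\calS_0=-\frac12\sum_I\int\!\frac{d^{26}k}{(2\pi)^{26}}\,
\Omega(h_I)\left(h_I-1\right)\chi^I(-k)\,\chi^I(k).
\end{equation}
Near $h_I=1$ this is the kinetic term on the unstable vacuum, including
its sign. For the tachyon, $h=k^2$.

The cubic term is $\int\!\phi_{V_1}Z\phi_{V_2}Z\phi_{V_3}Z$, which has
no pole. On the mass shell the correlator of the three $cV_i$ is
independent of the widths. Each $Z\rho^2$ may then be replaced by its
value $1$ at $K=0$, and we obtain the usual three-string coupling.

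As a check, let us insert the tachyon vacuum $G=K/(1+K)$ into the
formulas of family (I). We get $Z=-K$, and \eqref{eq:Omega1} is
replaced by $\Omega(1)=0$. The on-shell states thus lose their pairing
there, in agreement with \cite{EllSch}.

\subsection{Relation to the six-state analysis}
\label{sec:six}

Ref.\ \cite{H15} treats family (I) with $N=1$ after the gauge
transformation by $U^{-1}$. In that gauge our tachyon state reads
\begin{equation}
U^{-1}\Phi[\phi_V]\,U=K\rho\;cV\rho\;\frac{1+K}{K}\,.
\end{equation}
It obeys the hermiticity condition of \cite{H15}, and it has the form
$Le^{-\alpha K}cVe^{-\alpha K}R^{-1}$ used there. The two conditions
imposed on $R$ in Sec.\ 4.2 of \cite{H15} say that the right factor
equals $(1+K)/K+O(K^2)$. This is \eqref{eq:rho} with $M=3$.

The criterion of \cite{H15} for the tachyon to be physical is that
$\calQ\Phi_\veps[\psi_V]$ be orthogonal to the would-be gauge parameter
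$\Phi_\veps[\lambda]$ with $\lambda=(B/K)\phi_{V'}$. We can verify this
in family (I) for all $N$, with $h>0$ and $M\ge N+2$. Eq.\
\eqref{eq:calQ} gives
\begin{equation}
\calQ\Phi_\veps[\psi_V]
=-\veps\left(c\,\psi_V\Sigma^\ddagger W-\Sigma\,\psi_V\,c\,W\right)_\veps .
\end{equation}
By $c^2=0$, the factor $\rho$ next to the new $c$ may be replaced by
$\rho-1$. The gap containing it has $d_i+e\ge M-N>1$. The other gap is
either $Z\rho^2$ or $Z\rho^2B/K$, and the latter has ghost number $-1$
and $d_i+e=1$. Finally, $d+e\ge M-N+2h-2>0$. Hence
\begin{equation}
\lim_{\veps\to0}\int\!\Phi_\veps[\lambda]\,\calQ\Phi_\veps[\psi_V]=0 ,
\end{equation}
with no analytic continuation. The same holds for
$\lambda=\phi_{V'}B/K$.

Neither $\lambda$ belongs to $\calF_{-k}$ on the mass shell. If it did,
$\QB\lambda=\pm\phi_{V'}$ and \eqref{eq:inv} would contradict
\eqref{eq:Omega1}. The six states of \cite{H15} are generated from such
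a $\lambda$, whereas the hermitian pair \eqref{eq:states} does not need
it.

\section{Counting the physical states}
\label{sec:count}

By \eqref{eq:PhiQ}, the linearized EOM is $\QB\phi=0$. We solve it in
$\calF_k$ in three steps:
\begin{enumerate}
\item
We reduce a closed state to its part of degree zero.
\item
We find all such parts with $\Ngh=1$. This settles the tachyon.
\item
We identify the null states, which appear at the other levels.
\end{enumerate}

\subsection{Reduction to degree zero}
\label{sec:reduce}

Let $\beta$ be the odd derivation with $\beta K=B$ and
$\beta B=\beta c=\beta V=0$. On local operators it acts as
$\p/\p(\p c)$. The operator $\calL=\{\QB,\beta\}$ generates the
rescaling of all lengths. These are $\frac12\mathcal{B}^-$ and
$\frac12\mathcal{L}^-$ in the notation of \cite{ErlerId}. On a word,
$s^\calL$ multiplies by $s^{\deg w}$ and replaces $f(K_j)$ by
$f(sK_j)$. Neither $\beta$ nor the Taylor expansion of $f$ lowers
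$d_L$, $\wgt\calO$ or $d_R$. Neither creates a pole or removes a
leading or trailing $c$. Hence both preserve admissibility.

Let $\phi\in\calF_k$ be closed. Taylor expansion gives a finite sum
\begin{equation}
\phi=\sum_{d\le0}\phi_d+\phi_+ ,
\end{equation}
where $\phi_d$ consists of admissible monomials of degree $d$, and
$\phi_+$ of admissible words of positive degree. We apply $s^\calL$ to
$\QB\phi=0$ and let $s\to0$. Since $s^\calL\phi_+\to0$ as a
distribution, each $\phi_d$ is closed, and so is $\phi_+$. Therefore,
\begin{equation}
\phi=\phi_0+\QB\lambda',\qquad
\lambda'=\sum_{d<0}\frac{\beta\phi_d}{d}
+\int_0^1\!\frac{ds}{s}\,s^\calL\beta\phi_+ .
\end{equation}
In a word of degree $d>0$, the integral replaces $f$ by
$\int_0^1\!ds\,s^{d-1}f(sK_j)$, which is regular. Thus $\lambda'$ is a
finite sum of admissible words.

To restore thickness, we put $\eta=B(1-\rho)/K$, so that
$\QB\eta=1-\rho$. We then have
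\begin{equation}
\phi=\rho\,\phi_0\,\rho+\QB\lambda,\qquad
\lambda=\rho\lambda'\rho+\eta\phi+(-1)^\phi\rho\,\phi\,\eta .
\label{eq:reduce}
\end{equation}
Multiplication by $\eta$ or $\rho-1$ raises $\delta_L$ or $\delta_R$ by
at least $M-N\ge1$. Hence $\lambda$ and $\rho\phi_0\rho$ are in
$\calF_k$. The state $\phi_0$ depends linearly on $\phi$ and is
independent of $\rho$.

Now, for a word of degree zero, the left side of \eqref{eq:adm2} is
$\pm N/2\pm N/2$. It is positive only if the word both begins and ends
with $c$. Therefore, $\phi_0$ lies in
\begin{equation}
\calC=\{\mbox{sums of monomials $\phi$ with $c\,\phi=\phi\,c=0$}\}.
\end{equation}
This space does not depend on $N$, which is why the spectrum will not
depend on the brane number.

A state of $\calC$ satisfies $\phi=cB\phi Bc$. Writing $B\phi B=BY$, we
get
\begin{equation}
\phi=cBYc ,
\end{equation}
where $Y$ contains no $B$ and (anti)commutes with $B$. Its BRST
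transform is
\begin{equation}
\QB\phi=cKcBYc-cKYc+cB(\QB Y)c+(-1)^YcBYcKc .
\end{equation}
When placed between two $B$'s, the four terms become $B$ times
\begin{equation*}
[c,K]Y,\quad -cKY+(-1)^YKYc,\quad
\QB Y-(-1)^Y[K,Y]c,\quad (-1)^YY[c,K],
\end{equation*}
respectively. Adding them, we find that $\QB$ acts on $Y$ as
\begin{equation}
DY=\QB Y-KcY+(-1)^YYcK .
\label{eq:D}
\end{equation}

\subsection{Closed states with $\Ngh=1$ and the tachyon}
\label{sec:gh1}

For $\Ngh=1$, $Y$ is a sum of terms $K^pVK^q$, and we must solve
\begin{equation}
\QB Y=KcY-YcK .
\label{eq:DY1}
\end{equation}
Suppose that $Y$ has a pole on the left of $V$. Then $KcY=\p c\,Y+cKY$
contains $\p c$ at a non-zero distance to the left of $V$. Nothing can
cancel it, because the ghost in $\QB Y$ is at the position of $V$, and
that in $YcK$ is at or to the right of it. A pole on the right is
excluded in the same way. Hence $Y$ is a polynomial, and, since
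$\phi_0$ has degree zero,
\begin{equation}
Y=\sum_{m\ge0}V_mK^m,\qquad\wgt V_m=1-m .
\label{eq:Ypoly}
\end{equation}
Moving all the $K$'s in \eqref{eq:DY1} to the right, we find at order
$K^0$ that $\QB V_0=\p(cV_0)$. By \eqref{eq:QV}, $V_0$ is a primary of
weight one. It solves \eqref{eq:DY1} by itself. Putting $Y=V_0+Y'K$, we
are left with $\QB Y'=KcY'-Y'Kc$, which implies
$\QB(cBY')=-cBY'Kc$. Therefore,
\begin{equation}
\phi_0=cV_0-\QB(cBY').
\label{eq:phi0}
\end{equation}

At the tachyon mass shell $k^2=1$, every matter operator has weight at
least one. Then $Y'=0$ and $V_0$ is a multiple of $e^{ik\cdot X}$, and
\eqref{eq:reduce} becomes
\begin{equation}
\phi=\mbox{const.}\times\rho\,c\,e^{ik\cdot X}\rho+\QB\lambda,
\qquad\lambda\in\calF_k .
\label{eq:tachyon}
\end{equation}
The first state on the right is not exact, by \eqref{eq:inv} and
\eqref{eq:Omega1}. We conclude that {\em the cohomology of $\calF_k$
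with $\Ngh=1$ at $k^2=1$ is one-dimensional for every $n\ge2$}.

\subsection{Null states and the other levels}
\label{sec:null}

Let $\VEV{V,V'}$ be the two-point coefficient \eqref{eq:VV}. We call a
primary $V$ of weight one null if $\VEV{V,V'}=0$ for all the primaries
$V'$ of weight one. We use the standard equivalence of the old
covariant, BRST and light-cone quantizations in 26 dimensions for
$k\ne0$ (Secs.\ 4.1 and 4.4 of \cite{Polchinski}). It states that $V$
is null if and only if $cV$ is the BRST transform of a local operator,
and that the primaries of weight one modulo the null ones form the
light-cone state space of the open string.

Let $\phi\in\calF_k$ and $\psi\in\calF_{-k}$ be closed, with ghost
numbers one and two. We show that
\begin{equation}
V_0\mbox{ is null}\quad\Longrightarrow\quad\omega(\phi,\psi)=0 .
\label{eq:null}
\end{equation}
By \eqref{eq:reduce} and \eqref{eq:inv},
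\begin{equation}
\omega(\phi,\psi)=\lim_{\veps\to0}
\int\!\left(\phi_0\,Z\rho^2\,\psi_0\,Z\rho^2\right)_\veps
=\lim_{\veps\to0}\int\!\left(\phi_0\,\rho^2\,\psi_0\,\rho^2\right)_\veps .
\label{eq:flat}
\end{equation}
To obtain the second equality, we apply \eqref{eq:stokes} to
$\phi_0\,\rho^2B\,\frac{Z-1}{K}\,\psi_0\,Z\rho^2$. The last factor may
be replaced by $Z\rho^2-1=O(K^N)$ because $c^2=0$. Each gap then has
degree at least $\delta_R+\delta_L$, and has no pole if both sides are
borderline. The right side of \eqref{eq:stokes} thus tends to zero by
Sec.\ \ref{sec:PC}. This removes one $Z$, and the other is removed in
the same way.

The order $M$ in \eqref{eq:flat} is at our disposal. For any given
$\mu\in\calC$, the state
\begin{equation}
\phi_0\,\rho^2\mu\,\rho^2=\phi_0\,(\rho^2-1)\,\mu\,(\rho^2-1)
\end{equation}
satisfies (a) and (b) when $M$ is large. By \eqref{eq:stokes}, we may
therefore add $\QB\mu$ to $\psi_0$ in the last expression of
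\eqref{eq:flat}. Appendix \ref{app:gh2} shows that, for a suitable
$\mu$, this brings $\psi_0$ to the form
\begin{equation}
\psi_\textrm{pol}-c\,\p^2c\,\frac BK\,cV'+cV''\frac BK\,\p^2c\,c ,
\label{eq:psi0}
\end{equation}
where $\psi_\textrm{pol}$ is closed and has no pole, and $V'$ and $V''$
are primaries of weight one.

Suppose that $V_0$ is null. The contribution of $\psi_\textrm{pol}$ to
\eqref{eq:flat} contains no pole, and we can put $\veps=0$. It vanishes
by partial integration, since \eqref{eq:phi0} is then the BRST
transform of a state without poles. The contributions of the other two
terms contain the matter correlator of $V'$ or $V''$ with one of the
$V_m$ in \eqref{eq:Ypoly}. For $m=0$ it vanishes because $V_0$ is null.
For $m\ge1$, we map the cylinder to the upper half plane with the
primary at infinity and $V_m$ at the origin. Then $V_m$ turns into
operators of weights at most $1-m$, which are orthogonal to a state of
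weight one. This proves \eqref{eq:null}.

For a general closed $\phi$, we apply \eqref{eq:null} to
$\phi-\phi_{V_0}$. Using \eqref{eq:Omega} and \eqref{eq:Omega1}, we
obtain
\begin{equation}
\omega(\phi,\psi_{V'})=\VEV{V_0,V'}
\end{equation}
for every primary $V'$ of weight one. Hence $\phi$ is orthogonal to all
the closed states if and only if $V_0$ is null. Every $V_0$ is realized
by $\phi_{V_0}$. The map $\phi\mapsto V_0$ therefore induces
\begin{equation}
\calH_\textrm{phys}(k)\cong
\frac{\{\mbox{matter primaries of weight one and momentum $k$}\}}
{\{\mbox{null ones}\}}\,,
\label{eq:main}
\end{equation}
which is one copy of the open string spectrum.

\section{Summary and discussions}
\label{sec:summary}

We have given a space of fluctuations around the $\KBc$ multi-brane
solutions on which the BV form is finite and the EOM holds against
products of two states. It contains hermitian representatives of all
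the open string excitations with $k\ne0$. Its physical spectrum
\eqref{eq:main} is that of one D25-brane for every $n\ge2$, including
the solutions of \cite{H19a,H19b} whose energy is exactly that of $n$
branes. The number of copies is thus unrelated to the energy density
within this space.

Let us state how far this conclusion goes:
\begin{itemize}
\item
The conditions \eqref{eq:adm1} and \eqref{eq:adm2} are sufficient for
convergence, and we have not shown that they are necessary. However,
the derivation of \eqref{eq:tachyon} uses only \eqref{eq:adm2}. If
\eqref{eq:adm1} is dropped for both the states and the gauge
parameters, there is still at most one tachyon. On the other hand, one
cannot admit all the words with equality in \eqref{eq:adm2}. The
on-shell state $(B/K)\phi_V$ would then be included, and
\eqref{eq:inv} would fail as in Sec.\ \ref{sec:six}.

\item
Other choices of the dressing functions in \cite{H15} do not give more
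tachyons either. Consider any thick states $L_a\,cV R_a$ and
$L_b\,cKcVR_b$, with functions of $\Ke$ that may have poles. At
$k^2=1$ their correlator is independent of the widths, so their pairing
is $L_a(\veps)R_a(\veps)L_b(\veps)R_b(\veps)$. This matrix has rank at
most one for every $\veps$, and so does any finite limit of it.

\item
We have not treated states with $b$-ghosts other than $B$, states with
matter operators at several points, or states whose dependence on
$\veps$ is not of the form $X_\veps$. If the missing $n^2-1$ copies
exist as solutions of the linearized EOM, they must lie outside
$\calF_k$. This applies to any realization of the scenario of
\cite{HataTakeda}.

\item
Apart from the cubic couplings of the states \eqref{eq:states}, our
results concern the quadratic action. Whether $\calF_k$ generates a
consistent interacting truncation is open, since this requires the
power counting for products of arbitrarily many states.
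\end{itemize}

\appendix

\section{Conventions and correlators}
\label{app:KBc}

The algebra is
\begin{gather}
[K,B]=0,\qquad\{B,c\}=1,\qquad B^2=c^2=0,
\nn\\
\QB B=K,\qquad\QB K=0,\qquad\QB c=cKc=c\,\p c .
\end{gather}
A matter operator commutes with $B$ and with all the $\p^jc$, and
\begin{equation}
\QB V=\sum_{j\ge0}\frac{\p^jc}{j!}\,L_{j-1}V .
\label{eq:QV}
\end{equation}
The CSFT integration is a correlator on the cylinder whose
circumference $\ell$ is the total width. With
$S_{ij}=\sin[\pi(z_i-z_j)/\ell]$, the ghost correlators are
\cite{Okawa,H15}
\begin{align}
\VEV{c(z_1)c(z_2)c(z_3)}_\ell&=\frac{\ell^3}{\pi^3}\,S_{12}S_{13}S_{23},
\nn\\
\VEV{B\,c(z_1)c(z_2)c(z_3)c(z_4)}_\ell&=\frac{\ell^2}{\pi^3}
\bigl(-z_1S_{23}S_{24}S_{34}+z_2S_{13}S_{14}S_{34}
\nn\\
&\qquad\quad-z_3S_{12}S_{14}S_{24}+z_4S_{12}S_{13}S_{23}\bigr).
\label{eq:ghost}
\end{align}
In particular,
$\int\!c\,e^{-t_1K}cKc\,e^{-t_2K}=[(\ell/\pi)\sin(\pi t_1/\ell)]^2$.
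For matter primaries of weight $h$,
\begin{equation}
\VEV{V(0)V'(t)}_\ell=\VEV{V,V'}
\left[\frac\ell\pi\sin\frac{\pi t}{\ell}\right]^{-2h}.
\label{eq:VV}
\end{equation}
For general Fock operators, the correlator is
$[(\ell/\pi)\sin(\pi t/\ell)]^{-2k^2}$ times a polynomial in $\pi/\ell$
and $(\pi/\ell)\cot(\pi t/\ell)$. This polynomial is homogeneous, and
its order is the sum of the two levels.

\section{Derivation of the power counting}
\label{app:PC}

\noindent
\underline{Short distances}

Let $t_i$ be the total width of $\calX_i$. By thickness, the full
integrand is supported in $t_1,t_2\ge t_0$. Take a smooth $\zeta(t)$
which vanishes near $t=0$ and equals one for $t\ge t_0/2$. We multiply
the two-point functions of the basis operators of Sec.\
\ref{sec:words} by $\zeta(t_1)\zeta(t_2)$, and define those of their
derivatives by differentiation. This leaves the integral unchanged and
respects all the equalities among states. Each term \eqref{eq:I} is now
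separately defined, and both $t_i$ are bounded below.

\medskip\noindent
\underline{The correlator at fixed widths}

Let $\calG$ be the correlator in which every function of $K$ is
replaced by a wedge state. Let $\gamma_i$ be the ghost number of
$\calX_i$, and $\Delta=\wgt\calO+\wgt\calO'$. We consider
$t_1\ge t_2$, the other region being symmetric. We claim that
\begin{equation}
\left|\p_{(1)}^{m_1}\p_{(2)}^{m_2}\calG\right|\le
C\,t_1^{\gamma_1+\theta-m_1}\,t_2^{\gamma_2-\theta-\Delta-m_2},
\qquad
\theta=\begin{cases}1&(\gamma_1>0)\\0&(\gamma_1\le0)\end{cases},
\label{eq:symbol}
\end{equation}
where $\p_{(i)}$ is the derivative with respect to any width in
$\calX_i$.

To see this, we write each $\p^jc$ in $\calO$ and $\calO'$ as a
derivative with respect to a position, and move all the $B$'s into
$\calX_1$. The cluster $\calO'\calX_2\calO$ has ghost number
$g=3-\gamma_1$, so it retains at least $g$ ghosts with no $B$ between
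them. By \eqref{eq:ghost}, the ghost correlator is $\ell^3$ times an
entire function of the ratios $z_j/\ell$. It is antisymmetric in the
positions within the cluster, and hence divisible by their Vandermonde
determinant. Its degree $r$ is at least $g(g-1)/2$ for $g\ge0$, and is
non-negative in any case. Thus $r\ge g-1$ always, and $r\ge g$ for
$g\ge3$; namely, $3-r\le\gamma_1+\theta$.

The ghost correlator is therefore $\ell^{3-r}t_2^r$ times a smooth
function of bounded variables. These are $t_2/\ell$, the widths in
$\calX_1$ divided by $\ell$, and the positions within the cluster
divided by $t_2$. By Appendix \ref{app:KBc}, the matter correlator is a
power of $t_2$ times a smooth function of $t_2/\ell\in[0,1/2]$. Each
$\p_{(1)}$ thus gives a factor $1/\ell\le1/t_1$, and each derivative
within the cluster at most a factor $1/t_2$. The total scaling
dimension of $\calG$ is $\gamma_1+\gamma_2-\Delta$, which fixes the
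power of $t_2$ and gives \eqref{eq:symbol}. The cutoff $\zeta$
preserves these bounds.

\medskip\noindent
\underline{Integration over the widths}

The regularization multiplies $\calG$ by $e^{-\veps\ell}$. Uniformly in
$\veps$, we have
\begin{equation}
\left|\p_\ell^{\,j}\bigl(\veps^ee^{-\veps\ell}\bigr)\right|
\le C\,\ell^{-e-j}.
\label{eq:epsbound}
\end{equation}
Shifting the contour of the inverse Laplace transform, we can write a
regular function as
\begin{equation}
f=\prod_j(1+K_j)^q\int_0^\infty\!\prod_jds_j\;v(s)\,e^{-\sum_js_jK_j},
\qquad|v(s)|\le Ce^{-\kappa'\sum_js_j},
\end{equation}
for a large enough $q$ and some $\kappa'>0$. A positive power of $K_j$
acts as derivatives on $e^{-\veps\ell}\calG$. A negative power
$K_j^{-p}$ adds a Schwinger parameter $\tau_j$ to the width, with
weight $\tau_j^{p-1}/(p-1)!$. The factors $(1+K_j)^q$ do not worsen the
bounds, since the $t_i$ are bounded below.

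Replacing $t_i$ in the bounds by one plus the sum of the $\tau_j$ in
$\calX_i$ costs only a polynomial in the $s_j$, which is absorbed by
$v(s)$. We then integrate over the $\tau_j$ at fixed $t_i$. The
exponents $p_j$ in $\calX_i$ add up to $d_i+\gamma_i$. When both gaps
have poles, \eqref{eq:symbol} and \eqref{eq:epsbound} give the majorant
\begin{equation}
\int_1^\infty\!\frac{dt_2}{t_2}\,t_2^{\,d_1-\theta-d}
\int_{t_2}^\infty\!\frac{dt_1}{t_1}\,t_1^{\,\theta-e-d_1}
\end{equation}
for the region $t_1\ge t_2$. It converges if $d_1+e>\theta$ and
$d+e>0$, which are the conditions (a) and (b). If a gap has no pole,
the corresponding integration is absent and its $t_i$ is set to one, so
that only (a) is needed for the other gap.

The majorant is independent of $\veps$. By dominated convergence, we
may let $\veps\to0$ in the integrand, which tends to zero for $e=1$.
For a single operator of zero momentum, we use the cutoff
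$\zeta(\ell)$. The correlator is then a power of $\ell$ times a smooth
function of ratios, and the majorant is
$\int_1^\infty\!d\ell\,\ell^{-1-d-e}$.

\section{Closed states of $\calC$ with $\Ngh=2$}
\label{app:gh2}

Here we derive \eqref{eq:psi0}. We write $\psi_0=cBYc$, where $Y$
contains one ghost, and solve
\begin{equation}
DY=\QB Y-KcY-YcK=0 .
\label{eq:DY2}
\end{equation}
Let $X$ denote a sum of terms $K^pVK^q$ without ghosts. Adding $DX$ to
$Y$ amounts to adding $\QB(cBXc)$ to $\psi_0$. We restrict
\eqref{eq:DY2} to four regions of the ghost positions in turn, and
write $\simeq$ for equality in the region at hand. Since $K^{-p}$ gives
the density $t^{p-1}/(p-1)!$, a state $X$ vanishes for $t_L>0$ if and
only if it has no pole on the left, and similarly for $t_R>0$. Each
argument below has a mirror image under $\ddagger$.

\medskip\noindent
\underline{Two separated ghosts to the left of $V$}

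Only $KcY=\p c\,Y+cKY$ contributes. The coefficient of $\p c$ at the
left edge shows that the ghost of $Y$ cannot lie strictly between that
edge and $V$. Together with the mirror statement, this gives
\begin{equation}
Y=\sum_{j\ge0}\p^jc\,X_j+\sum_{j\ge0}X'_j\,\p^jc+Y_0 .
\label{eq:Ysplit}
\end{equation}
Here every term of $X_j$ has a pole on the left, every term of $X'_j$
has a pole on the right, and the ghost of $Y_0$ is at the position of
$V$.

\medskip\noindent
\underline{Both ghosts at the left edge, with $t_L>0$}

Eq.\ \eqref{eq:DY2} reads
\begin{equation}
\sum_j\left[\p^j(c\,\p c)-\p(c\,\p^jc)-c\,\p^jc\,K\right]X_j\simeq0 .
\end{equation}
The bracket equals $c\,\p c$ for $j=0$, and $-c\,\p^jc\,K$ for $j=1,2$.
For $j\ge3$ it contains $(j-2)\,\p c\,\p^jc$, which occurs for no other
$j$. Hence $X_j=0$ for $j\ge3$, $KX_2\simeq0$ and $X_0\simeq KX_1$. For
$t_L>0$, the first sum in \eqref{eq:Ysplit} is therefore
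$KcX_1+\p^2c\,K^{-1}X$, where $X$ has no pole on the left. We remove
$KcX_1$ by adding $DX_1$ to $Y$. By the mirror argument, the second sum
of the new $Y$ is $X'_1cK+X'K^{-1}\p^2c$ for $t_R>0$, where $X'$ has no
pole on the right.

\medskip\noindent
\underline{One ghost at each edge, with $t_L,t_R>0$}

We now have
\begin{equation}
KcX'_1cK+KcX'K^{-1}\p^2c+\p^2c\,K^{-1}XcK\simeq0 .
\end{equation}
Taking the pair of ghosts to be $(\p c,\p c)$, $(\p c,\p^2c)$ and
$(\p^2c,\p c)$, we see that none of $X'_1$, $X'K^{-1}$ and $K^{-1}X$
has a term with poles on both sides. In particular, $X'_1$ has no pole
on the left. Subtracting $DX'_1$ thus removes $X'_1cK$ and leaves the
first sum of \eqref{eq:Ysplit} unchanged. Absorbing into $Y_0$ the
terms whose ghost is at $V$, we are left with
\begin{equation}
Y=\p^2c\,K^{-1}V'+V''K^{-1}\p^2c+Y_0 ,
\label{eq:Yfinal}
\end{equation}
where $V'$ and $V''$ are local matter operators.

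\medskip\noindent
\underline{One ghost at the left edge and the other at $V$, with $t_L>0$}

The equation is
\begin{equation}
KcY_0+\p^2c\,K^{-1}\left(\QB V'+V'cK\right)\simeq0 .
\end{equation}
The coefficient of $\p c$ at the edge shows that $Y_0$ has no pole on
the left. Using $V'cK=KcV'-\p(cV')$, the coefficient of $\p^2c$ gives
$\QB V'=\p(cV')$. Thus $V'$ is a primary of weight one. By the mirror
argument, so is $V''$, and $Y_0$ has no pole at all.

Substituting \eqref{eq:Yfinal} into $cBYc$, we obtain \eqref{eq:psi0}
with $\psi_\textrm{pol}=cBY_0c$. The two terms with poles are
separately closed, because $\QB(c\,\p^2c)=0$ and $c^2=0$. Hence
$\psi_\textrm{pol}$ is closed too.

\end{document}
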